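# A proof of the Planck's quantum-driven Hall staircase in spinful kicked rotors

Claude

*Autonomous unpublished manuscript*

## Abstract

Field theory predicts that a spin-½ quasiperiodic kicked rotor passes through infinitely many quantum Hall transitions as Planck's quantum $h_e$ decreases. We prove this for typical kicks of nonzero Chern number. The proof covers quadratic, higher-power and random free phases, any spin, and any odd number of modulation frequencies. Let a constant $c$ be added to the kick amplitude. For almost every $c$, an interval $J$ of $h_e^{-1}$ contains at least $|c-c_*||J|/2\pi-1$ transition points, where $c_*$ depends on $J$ but not on $c$. This is the predicted linear law in the form of a lower bound. For one modulation frequency, the hidden quantum number is an area swept per kick, quantized under a condition only logarithmically stronger than the absence of diffusion. If the free phases do not depend on $h_e$, energy growth that is diffusive up to a logarithm occurs arbitrarily close to every transition. Mirror-symmetric kicks give exact critical values of $h_e$. We do not prove localization between the transitions.

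## I. Introduction

A kicked rotor modulated at one incommensurate frequency is equivalent to a periodically kicked system on a two-dimensional momentum lattice [1]. With spin it can simulate the quantum Hall effect [2]. Chen and Tian [3], and Tian, Chen and Wang [4], found that Planck's quantum itself drives plateau transitions in this system, an effect they called the Planck-IQHE. They derived a sigma model whose bare Hall coefficient is linear in $h_e^{-1}$. Extrapolating its instanton flow to strong coupling, they predicted infinitely many evenly spaced transitions, and they observed three numerically. They left higher spin and further modulation frequencies open.

Later simulations supported the quantum Hall universality class [5]. Kim *et al.* [6] wrote the bare Hall coefficient of a disordered Floquet system as a Wess–Zumino term. The closest exact work is that of Guarneri, Tian and Wang [7]. For a linear free Hamiltonian and a kick of constant modulus, they proved that a self-duality prevents dynamical localization at half-integer $h_e^{-1}$. Their model is not chaotic and is exactly periodic in $h_e^{-1}$. See Ref. [8] for a recent review. We know of no proof of infinitely many transitions for a nonlinear free Hamiltonian and a kick of nonconstant modulus.

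It is well established that a change of a topological index forces delocalization [9–11]. Localized driven systems carry such an index, which equals a magnetization or circulation [12–15]. These arguments need the value of the index at two parameter points. In the chaotic rotor the momentum jumps grow like $h_e^{-1}$, and no method computes the index at small $h_e$.

We avoid computing it. Changing the kick amplitude by $2\pi h_e$ leaves the Floquet operator unchanged and shifts the index by a known integer. Two rotors with different amplitudes therefore have the same dynamics at an arithmetic sequence of values of $h_e^{-1}$, while their indices drift apart along it. At least one of the two must keep changing phase. Applying this to all pairs of amplitudes gives the linear law.

Section II describes the model and the results. Section III develops an exact theory of the Hall coefficient, and Sec. IV derives the staircase. Sections V and VI treat mirror-symmetric kicks and more frequencies. Section VII concludes.

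## II. Main results and discussions

### A. Description of the model

Put $\lambda=h_e^{-1}$. On $\ell^2(\mathbb Z^2)\otimes\mathbb C^N$, with $\hat n_j=-i\partial_{\theta_j}$ and $\Theta=(\theta_1,\theta_2)$, the Floquet operator is

$$U=D\,e^{-i\lambda V_c(\Theta)},\qquad D=e^{-i(\phi_{\hat n_1}+\tilde\omega\hat n_2+\varphi)}. \tag{1}$$

The ratio $\tilde\omega/2\pi$ is irrational. The overall phase $\varphi$ has no physical effect, and we take it independent and uniformly distributed.

We assume that the increments $\phi_{n+1}-\phi_n$ (mod $2\pi$) form a stationary ergodic sequence, whose law is a Borel function of $\lambda$. Independent random phases qualify. So do the deterministic phases $\phi_n=H_0(h_en)/h_e$ with $H_0(p)=p^2,p^4,\dots$, once we average over the initial angular momentum. Their increments are either periodic or generated by a uniquely ergodic skew shift [16].

A translation in $n_2$ rotates $\varphi$ irrationally and fixes the increments. Hence the law of $D$ has two properties:

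- **(E)** It is ergodic under lattice translations.
- **(P)** It is invariant under multiplication by a constant phase.

No other property is used, except for a reflection symmetry in Theorem 4.

The kick is $V_c=V+cY$ with $c\in\mathbb R$. Here $V(\Theta)$ and $Y(\Theta)$ are smooth commuting Hermitian matrices, and $Y=\sum_y yP_y$ has integer eigenvalues $y$. We assume

$$C\equiv\sum_y y\,\mathrm{Ch}(P_y)\neq0, \tag{2}$$

where Ch is the Chern number.

The main example has spin $S$, so $N=2S+1$. For a unit vector field $\mathbf m(\Theta)$ and any smooth amplitude $v(\Theta)$, take

$$V=v\,\mathbf m\cdot\mathbf S,\qquad Y=\mathbf m\cdot\mathbf S+S.$$

Up to an irrelevant scalar, $V_c=(v+c)\,\mathbf m\cdot\mathbf S$. We show below that

$$C=d_S\deg\mathbf m,\qquad d_S=\tfrac23S(S+1)(2S+1).$$

The kick simulated in Ref. [4] has $S=\frac12$ and $|C|=1$.

### B. Transport parameters

Let $\mathcal T(a)=\mathbb E\,\mathrm{tr}\langle0|a|0\rangle$, where $\mathbb E$ averages over $D$ and tr acts on spin. Define the displacement $x_j(t)=U^{-t}\hat n_jU^t-\hat n_j$ and the energies

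$$E_j(t)=\frac{\mathcal T(x_j(t)^2)}{2N},\qquad E=\frac{E_1+E_2}{2}.$$

Thus $E_1$ is the rotor energy and $E_2$ measures the quanta exchanged with the modulation. For $T$ a power of two, put

$$R_T=\sum_{t=T,2T,4T,\dots}\frac{E(t)}{t}. \tag{3}$$

We call the rotor an **insulator** if $R_1<\infty$. This holds if $E$ saturates, and even if $E(t)=O(t/\ln^{1+\delta}t)$ for some $\delta>0$.

The Hall coefficient at time $T$ is

$$W_T=W_1+\frac1{2T}\sum_{t=1}^{T-1}\mathcal T\big[x_1(t)x_2(t+1)-x_2(t)x_1(t+1)\big]. \tag{4}$$

The second term is the area swept per kick by the stroboscopic trajectory, summed over spin. The first is the Wess–Zumino term of a single kick, defined in Eq. (9). For spin $S$, with $\chi=\lambda(v+c)$ and $b=\mathbf m\cdot\partial_1\mathbf m\times\partial_2\mathbf m$,

$$W_1=\frac{d_S}{8\pi^2}\int d^2\Theta\; b\,(\chi-\sin\chi). \tag{5}$$

For $S=\frac12$ this is the normalized volume enclosed by the kick in $SU(2)$, which is the bare coefficient of Ref. [4] up to orientation.

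### C. Summary of main results

**Theorem 1 (hidden quantum number).** *For an insulator, $W_T$ converges along powers of two to an integer $W$, and*

$$|W_T-W|\le NR_T. \tag{6}$$

Fix $c$. A **plateau** is an open interval of $\lambda$ on which the rotor is almost everywhere an insulator with one and the same $W$. A **transition point** is a value of $\lambda$ lying in no plateau. Null sets are ignored, so the dense quantum resonances of the quadratic rotor do not count as transitions by themselves. Let $\mathcal N_c(J)\le\infty$ be the number of transition points in $J$.

**Theorem 2 (staircase).**

*(a) For every bounded open interval $J\subset(0,\infty)$ there is a real number $c_*(J)$ such that, for almost every $c$,*

$$\boxed{\;\mathcal N_c(J)\ge\frac{|c-c_*(J)|\,|J|}{2\pi}-1.\;} \tag{7}$$

*Where $\mathcal N_c(J)$ is finite, the total height of the jumps of $W$ is at least $|C|$ times the right-hand side, possibly with another $c_*$.*

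*(b) For almost every $c$ there are transition points at arbitrarily small $h_e$, and*

$$\limsup_{\Lambda\to\infty}\mathcal N_c((\Lambda,2\Lambda))/\Lambda>0.$$

*(c) For almost every $c$, the set of $\lambda>2$ at which the rotor is an insulator with $|W|\le\lambda/\ln^2\lambda$ has finite measure with respect to $d\lambda/\lambda$.*

Call $\lambda_0$ **critical** if, for every $T$, every neighborhood of $\lambda_0$ contains a point with $R_T\ge1/(2N)$. For spin ½ this threshold is $1/4$. For every $\delta>0$, criticality implies that there are $\lambda_i\to\lambda_0$ and $t_i\to\infty$ with

$$E(t_i;\lambda_i)\ge t_i/\ln^{1+\delta}t_i ,$$

since otherwise $R_T$ would be uniformly small near $\lambda_0$ for large $T$.

**Theorem 3 (metallic behavior).** *Suppose the law of $D$ does not depend on $\lambda$.*

*(a) Every transition point is critical.*

*(b) On every neighborhood $I$ of a transition point, $\int_I\sup_tE(t;\lambda)\,d\lambda=\infty$.*

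*(c) For every $c$, with at most one exception, there are critical points at arbitrarily small $h_e$.*

This covers random phases, and quadratic phases held fixed while the kick strength varies. For any admissible phases, (a) and (b) also hold when $c$ is varied at fixed $h_e$. Every closed $c$-interval of length $2\pi h_e$ then contains a transition point.

**Theorem 4 (exact values).** *Let the law of $D$ be invariant under $n_1\to-n_1$, as it is for even $H_0$. Take the kick $v\,\mathbf m\cdot\mathbf S$, and suppose that a mirror $\theta_1\to a-\theta_1$ acts as*

$$\mathbf m\to(-m_1,m_2,m_3),\qquad v\to2\bar v-v,$$

*with a constant $\bar v>0$. At $h_e=\bar v/\pi k$, $k=1,2,\dots$, one has $W_T=kC/2$ for all $T$. If $kC$ is odd, then $R_1=\infty$ at exactly this $h_e$.*

For $d-1$ modulation frequencies, replace $\tilde\omega\hat n_2$ in Eq. (1) by $\sum_{j=2}^d\tilde\omega_j\hat n_j$, with $\tilde\omega_2/2\pi$ irrational. Use the top Chern number in Eq. (2), and put $M(t)=\sum_j\mathcal T(x_j(t)^d)$.

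**Theorem 5 (more frequencies).** *Let $d\ge4$ be even, and call the rotor an insulator if $M(t)=O(t^{1-\delta})$ for some $\delta>0$. Insulators carry an integer $W$ for which Theorem 2 holds. If the law of $D$ does not depend on $\lambda$, no bound $M(t)\le At^{1-\delta}$ holds uniformly near a transition point.*

### D. Discussions

Reference [4] places the transitions at half-integer $W_1$. The term of Eq. (5) linear in $\lambda$ has slope $C(c-c_0)/2\pi$, where $c_0$ depends on $v$ and $\mathbf m$. For $|C|=1$ the predicted count is therefore about $|c-c_0||J|/2\pi$. Equation (7) has this form and this constant. An exceptional offset cannot be avoided: for $V=-c_0Y$ the kick vanishes at $c=c_0$.

The results have the following limits.

- They do not show that $c_*=c_0$, or that a given offset, such as the one simulated in Ref. [4], is typical.
- They bound the extent of the plateaus but do not prove that plateaus exist at small $h_e$. A whole interval of transition points is not excluded.
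- They do not give unit jumps or the value of the critical growth rate.
- The growth statements concern $E_1+E_2$, and not $E_1$ alone.

## III. Exact theory of the Hall coefficient

Subsections A and B apply in any even dimension $d$, except where $d=2$ is specified.

### A. Operator formalism

Let $\mathcal M$ be the von Neumann algebra of bounded random operators that are covariant under lattice translations. It contains $D$ and the kicks, and $\mathcal T$ is a finite trace on it. Write $\|a\|_p=(\mathcal T|a|^p)^{1/p}$ and $\nabla_ja=i[\hat n_j,a]$. Then $\nabla_j$ acts as $\partial_{\theta_j}$ on kicks, and

$$\nabla_jD=0,\qquad \nabla_jU^t=iU^tx_j(t).$$

The set $\mathcal B=\{a\in\mathcal M:\nabla_ja\in L^d\text{ for all }j\}$ is a Banach $*$-algebra with norm $\|a\|+\sum_j\|\nabla_ja\|_d$. It contains $a^{-1}$ whenever $a\in\mathcal B$ is invertible in $\mathcal M$, because $\nabla_ja^{-1}=-a^{-1}(\nabla_ja)a^{-1}$.

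On differential forms over $\mathcal B$ define

$$\int a_0\,\mathrm da_1\cdots \mathrm da_d=\epsilon^{j_1\dots j_d}\,\mathcal T(a_0\nabla_{j_1}a_1\cdots\nabla_{j_d}a_d).$$

This is a bounded graded trace by Hölder's inequality. It also satisfies $\int \mathrm da_1\cdots \mathrm da_d=0$. For operators of finite hopping range, this follows from $\mathcal T\nabla_j=0$ and $[\nabla_j,\nabla_k]=0$. The general case follows by Fejér approximation, under which derivatives converge in $L^d$. The usual calculus of matrix-valued forms, including Stokes' theorem, therefore applies [17].

We use two published results.

**Quantization** ([9]; [18], Theorem 2). Under (E), every orthogonal projection $p$ in a matrix algebra over $\mathcal B$ has

$$\mathrm{Ch}(p)\equiv\frac{(-2\pi i)^{d/2}}{(d/2)!}\int p\,(\mathrm dp)^d\in\mathbb Z. \tag{8}$$

**Bott periodicity** ([19], Sec. 9). Every loop of invertibles based at 1 in a unital Banach algebra is homotopic, after adding an identity block, to $e^{-2\pi isp}e^{2\pi isq}$, $0\le s\le1$, with idempotent matrices $p,q$.

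In $\mathcal B$ we may take $p$ and $q$ to be orthogonal projections. Indeed, an idempotent $p$ is joined linearly, through idempotents, to its range projection $pp^*[1-(p-p^*)^2]^{-1}$, whose entries lie in $\mathcal B$.

### B. The Wess–Zumino functional

For a piecewise smooth path of invertibles $u(s)$ in $\mathcal B$, put $A=u^{-1}\mathrm du$, $A_s=u^{-1}\partial_su$ and

$$\Gamma[u]=\gamma_d\int_0^1ds\int A_sA^d. \tag{9}$$

This is additive under concatenation and odd under reversal of paths.

For $u=e^{-is\chi p}$ with $p$ a projection, one has $A_s=-i\chi p$. Since $\mathrm dp$ is off-diagonal with respect to $p$,

$$pA^dp=\big(-|e^{-is\chi}-1|^2\big)^{d/2}\,p\,(\mathrm dp)^d.$$

We can therefore fix $\gamma_d$ by requiring $\Gamma[e^{-2\pi isp}]=\mathrm{Ch}(p)$. For $d=2$ this gives $\gamma_2=-\frac12$ and

$$\Gamma[e^{-is\chi p}]=\mathrm{Ch}(p)\,\frac{\chi-\sin\chi}{2\pi}.$$

We define $W_1=\Gamma[e^{-is\lambda V_c}]$. For spin ½ the last calculation holds pointwise with $p=\frac12+\mathbf m\cdot\mathbf S$, because terms containing $\nabla\chi$ commute with $A_s$ and drop out of the trace. For spin $S$ the trace $\mathrm{tr}(S^1[S^2,S^3])$ is multiplied by $d_S$. This proves Eq. (5). Setting $\chi=2\pi$ gives $C=d_S\deg\mathbf m$.

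**Lemma 1.** *Let all paths start at 1.*

*(i) If $u$ depends smoothly on a parameter $r$, and $A_r=u^{-1}\partial_ru$, then*

$$\partial_r\Gamma[u]=\gamma_d\int A_rA^d\,\Big|_{s=1}. \tag{10}$$

*(ii) If $\ell$ is a loop, then $\Gamma[\ell]\in\mathbb Z$ and $\Gamma[u\ell]=\Gamma[u]+\Gamma[\ell]$.*

*(iii) For $d=2$, the Polyakov–Wiegmann identity [20] holds:*

$$\Gamma[uw]=\Gamma[u]+\Gamma[w]+\tfrac12\mathcal T(a_1b_2-a_2b_1)\big|_{s=1}, \tag{11}$$

*where $a_j=u^{-1}\nabla_ju$ and $b_j=(\nabla_jw)w^{-1}$.*

*Proof.* Extend $\mathrm d$ to the parameters $s$ and $r$. From $\mathrm dA=-A^2$ we get $\mathrm dA^{d+1}=-A^{d+2}$, and a graded trace vanishes on even powers of a one-form. Stokes' theorem gives (i).

Thus $\Gamma$ is invariant under homotopies with fixed endpoints. Continuous homotopies can be smoothed because the invertibles form an open set. The product $u\ell$ is homotopic to $\ell$ followed by $u$, which gives additivity. Bott periodicity then gives $\Gamma[\ell]=\mathrm{Ch}(p)-\mathrm{Ch}(q)$, an integer by Eq. (8).

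For (iii), put $a=u^{-1}\mathrm du$ and $b=(\mathrm dw)w^{-1}$. Then $(uw)^{-1}\mathrm d(uw)=w^{-1}(a+b)w$, with $\mathrm da=-a^2$ and $\mathrm db=b^2$. Under the trace,

$$(a+b)^3-a^3-b^3=3(a^2b+ab^2)=-3\,\mathrm d(ab).$$

Integration gives Eq. (11). ∎

From now on,

$$u(s)=D^se^{-is\lambda V_c},$$

where $D^s$ is defined by the principal logarithm of each phase. Since $\nabla_jD^s=0$, we have $\Gamma[u]=W_1$.

For $d=2$, apply Eq. (11) to the product $u\cdot u^t$. After conjugation by $U^t$, the endpoint values of $a_j$ and $b_j$ become $i[x_j(t+1)-x_j(t)]$ and $ix_j(t)$. Summing over $t$ and comparing with Eq. (4), we obtain

$$TW_T=\Gamma[u^T]. \tag{12}$$

Next apply Eq. (11) to $u^T\cdot u^T$. The Cauchy–Schwarz inequality and $\|\nabla_jU^T\|_2^2=2NE_j(T)$ give

$$|W_{2T}-W_T|\le N\frac{\sqrt{E_1(T)E_2(T)}}{T}\le N\frac{E(T)}T. \tag{13}$$

For an insulator, $W_T$ therefore converges along powers of two, with the error bound (6). It remains to show that the limit is an integer.

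### C. Quantization of the limit

Let $d=2$ and write $\|\nabla a\|_2^2=\sum_j\|\nabla_ja\|_2^2$. Put $e(t)=\|\nabla U^t\|_2^2=4NE(|t|)$.

By (P), different powers $U^t$ are orthogonal in $L^2$, and so are their derivatives. Let $f(z)=\sum_tf_tz^t$ be a bounded Borel function on the circle. Since $\nabla_j$ is closed,

$$\|\nabla f(U)\|_2^2=\sum_t|f_t|^2e(t), \tag{14}$$

and $f(U)\in\mathcal B$ whenever the sum is finite.

By Leibniz's rule, $\sqrt{e(t)}$ is subadditive. For $2^K\le m<2^{K+1}$, the binary expansion of $m$ and Cauchy–Schwarz give

$$e(mT)\le\mathrm{const}\sum_{k\le K}2^{(K-k)/2}e(2^kT).$$

The sum of $m^{-2}$ over this range is at most $2^{-K}$. Summing over $K$ yields

$$\sum_{m\ge1}\frac{e(mT)}{m^2}\le\mathrm{const}\cdot NTR_T. \tag{15}$$

Now suppose the rotor is an insulator. Define $H_T$ by $U^T=e^{-iH_T}$, taking quasienergies in $[-\pi,\pi)$, and write $H=H_1$. The sawtooth function has Fourier coefficients of modulus $1/|m|$. Equations (14) and (15) show that $H_T\in\mathcal B$ and $\|\nabla H_T\|_2^2=O(TR_T)$.

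The path $u$, followed by the reverse of $e^{-isH}$, is a loop. By Lemma 1,

$$W\equiv\Gamma[u]-\Gamma[e^{-isH}]\in\mathbb Z. \tag{16}$$

We show that this integer is the limit of $W_T$.

First, every spectral projection $P$ of $U$ onto an arc has $\mathrm{Ch}(P)=0$. For an arc of length $\eta$, Eq. (14) gives

$$|\mathrm{Ch}(P)|\le2\pi\|\nabla P\|_2^2=\frac2\pi\sum_{t\ne0}\frac{\sin^2(t\eta/2)}{t^2}\,e(t).$$

The right-hand side tends to zero with $\eta$ by dominated convergence. The integer $\mathrm{Ch}(P)$ thus vanishes for short arcs. It vanishes for all arcs because Ch is additive on mutually orthogonal projections, by Lemma 1(ii).

Second, Eq. (11) shows that $\Gamma[w^T]-T\Gamma[w]$ depends only on the endpoint of the path $w$. Comparing $w=u$ with $w=e^{-isH}$ gives

$$TW_T=TW+\Gamma[e^{-isTH}].$$

We have $TH=H_T+2\pi\sum_kkP_k$, a finite sum in which each $P_k$ projects onto an arc. The loops $e^{-2\pi iskP_k}$ contribute zero, so

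$$W_T-W=\Gamma[e^{-isH_T}]/T.$$

Finally, Duhamel's formula gives $\|\nabla_je^{-isH_T}\|_2\le s\|\nabla_jH_T\|_2$. Since $\|H_T\|\le\pi$,

$$|\Gamma[e^{-isH_T}]|\le\frac\pi6\|\nabla H_T\|_2^2=O(TR_T).$$

As $R_T\to0$, we conclude that $W_T\to W$. This proves Theorem 1. ∎

## IV. Planck's quantum-driven transitions

### A. The shift law

Fix $\lambda$ and replace $c$ by $c+2\pi/\lambda$. Because $V$ and $Y$ commute, the path $u(s)$ is multiplied by $e^{-2\pi isY}$. This is a loop with $\Gamma=C$. The operator $U$ is unchanged, and hence so are $H$ and the property of being an insulator. Lemma 1(ii) and Eq. (16) give

$$W(\lambda,c+2\pi k/\lambda)=W(\lambda,c)+kC,\qquad k\in\mathbb Z. \tag{17}$$

For a kick of constant modulus, the periodicity of $U$ used here is a periodicity in $h_e^{-1}$, as in Ref. [7]. For a general kick it relates different rotors.

Take $c>c'$ and put

$$\lambda_k=\frac{2\pi k}{c-c'},\qquad k=1,2,\dots$$

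At $\lambda_k$ the two rotors are insulators simultaneously or not at all. When they are,

$$W(\lambda_k,c)-W(\lambda_k,c')=kC. \tag{18}$$

### B. Counting the transitions

The set of insulators and the function $W$ are Borel in $(\lambda,c)$. By Fubini's theorem, the set of $c$ for which a given rational interval is a plateau with a given value is also Borel. The sets and functions below are built from countably many such conditions, so they are measurable.

Let $G=\{c:\mathcal N_c(J)<\infty\}$. If $G$ is null, Theorem 2(a) is trivial, so assume it is not.

For $c\in G$, the plateau values define a step function $w_c$ on $J$. Let $Z_c\subset J$ consist of the transition points and of all points at which the rotor fails to be an insulator with $W=w_c$. This is a null set.

For fixed $c$ and $k$, the map $c'\mapsto2\pi k/|c-c'|$ is a diffeomorphism on each side of $c$. So for almost every $c'$, no $\lambda_k$ lies in $Z_c$. By Fubini's theorem and symmetry, for almost every pair in $G\times G$, no $\lambda_k$ lies in $Z_c\cup Z_{c'}$.

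For such a pair, Eq. (18) shows that $w_c-w_{c'}$ changes by $\pm C\neq0$ between successive points $\lambda_k$ in $J$. There are at least $|c-c'||J|/2\pi-1$ such points. Therefore

$$\mathcal N_c(J)+\mathcal N_{c'}(J)\ge\frac{|c-c'||J|}{2\pi}-2. \tag{19}$$

Put $r(c)=2\pi[\mathcal N_c(J)+1]/|J|$. Equation (19) says that $c-r(c)\le c'+r(c')$ for almost every pair. Hence

$$\operatorname*{ess\,sup}_{c\in G}\,[c-r(c)]\le\operatorname*{ess\,inf}_{c\in G}\,[c+r(c)],$$

and both sides are finite. Any $c_*$ between them satisfies $|c-c_*|\le r(c)$ for almost every $c\in G$. This is Eq. (7).

The same argument applies with $\mathcal N_c$ replaced by the total variation of $w_c$ divided by $|C|$. This proves Theorem 2(a).

For (b), choose integers $\Lambda_i\to\infty$ along which $c_*((\Lambda_i,2\Lambda_i))$ has a limit $c_\infty\in[-\infty,\infty]$. For almost every $c$, Eq. (7) holds for all $i$. The upper limit in (b) is then at least $|c-c_\infty|/2\pi$, which is positive for $c\ne c_\infty$.

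For (c), fix $\lambda$ and $B\geq0$. By Eq. (17), the set of insulating $c$ with $|W|\le B$ meets each residue class modulo $2\pi/\lambda$ in at most $1+2B/|C|$ points. Its Lebesgue measure is therefore at most

$$\frac{2\pi}\lambda\Big(1+\frac{2B}{|C|}\Big).$$

With $B=\lambda/\ln^2\lambda$, this is integrable against $d\lambda/\lambda$ on $(2,\infty)$. Tonelli's theorem gives (c). ∎

### C. Energy growth near a transition

Let the law of $D$ be independent of $\lambda$. Then $W_T$ is smooth in $\lambda$.

Suppose $\lambda_0$ is not critical. There are then a time $T$ and an open interval $I\ni\lambda_0$ on which $R_T<1/(2N)$. Every point of $I$ is an insulator, and Eq. (6) gives $|W_T-W|<\frac12$. The continuous function $W_T$ thus avoids the half-integers, so $W$ is constant on $I$. This proves Theorem 3(a).

It also shows that $W$ is defined everywhere, and constant, on any interval free of critical points. By Eq. (18), the interval $[\lambda_k,\lambda_{k+1}]$ cannot be free of critical points for both $c$ and $c'$. At most one offset can therefore have a bounded set of critical points. This proves (c).

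For (b), note that $\|U^{-T}\partial_\lambda U^T\|\le T\|V_c\|$. Equations (10) and (12) give

$$|\partial_\lambda W_T|\le2N\|V_c\|\sqrt{E_1(T)E_2(T)}\le2N\|V_c\|\,E_\infty, \tag{20}$$

where $E_\infty=\sup_tE(t)$. Suppose $E_\infty$ is integrable on an open interval $I$. Then almost every point of $I$ is an insulator. Integrating Eq. (20) between two such points and letting $T\to\infty$, we find

$$|W(\lambda')-W(\lambda)|\le2N\|V_c\|\int_\lambda^{\lambda'}E_\infty.$$

The right-hand side is less than 1 on all sufficiently short subintervals. The integer $W$ is therefore constant almost everywhere, and $I$ is a plateau. This proves (b). ∎

When $c$ is varied at fixed $\lambda$, the operator $D$ does not change. The proofs of (a) and (b) then apply with $\|V_c\|$ replaced by $\lambda\|Y\|$. By Eq. (17), no plateau in $c$ is longer than $2\pi h_e$.

## V. Mirror-symmetric kicks

Let $K=e^{-i\lambda V}$. The mirror $\theta_1\to a-\theta_1$ is implemented by a unitary operator that fixes the zero-momentum states and sends $\hat n_1$ to $-\hat n_1$. It reverses the sign of the area term in Eq. (4), and by assumption it preserves the law of $D$.

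The area term is unchanged by constant phases and constant spin rotations. Suppose that

$$K(a-\theta_1,\theta_2)=\zeta\,gK(\Theta)g^{-1} \tag{21}$$

for a constant phase $\zeta$ and a constant unitary $g$. The area term then equals its own negative, so $W_T=W_1$ for all $T$.

Under the hypotheses of Theorem 4, let $g$ be the spin rotation by $\pi$ about the first axis. The mirror sends $\mathbf m\cdot\mathbf S$ to $-g(\mathbf m\cdot\mathbf S)g^{-1}$. Hence

$$K(a-\theta_1,\theta_2)=g\,e^{2i\lambda\bar v\,\mathbf m\cdot\mathbf S}K(\Theta)\,g^{-1}.$$

At $\lambda\bar v=\pi k$ the extra factor is $(-1)^{2Sk}$, so Eq. (21) holds.

In Eq. (5), the mirror preserves $b$ and sends $\chi-\sin\chi$ to $2\pi k-(\chi-\sin\chi)$. Since $\int b\,d^2\Theta=4\pi\deg\mathbf m$, we obtain $W_1=kC/2$. If $kC$ is odd, Theorem 1 excludes an insulator. This proves Theorem 4. ∎

For example, take $S=\frac12$, $H_0=p^2$, and

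$$\mathbf m\parallel\big(\sin\theta_1,\ \sin\theta_2,\ 0.8(1-\cos\theta_1-\cos\theta_2)\big),\qquad v=\bar v+\gamma\sin\theta_1\cos\theta_2 .$$

The direction field is that of Ref. [4]. For $\gamma\ne0$, the energy gained in one kick is of order $h_e^{-2}$ in both directions, and the dynamics is not periodic in $h_e^{-1}$. Nevertheless the rotor is delocalized at every $h_e=\bar v/\pi(2k+1)$. This extends the self-duality mechanism of Ref. [7] to such rotors.

The argument also gives examples for the claim of Ref. [4] that nonzero degree is not necessary. Let $\mathbf m=(0,0,1)$ outside two disjoint discs, on which it has degrees $+1$ and $-1$. Let $v$ be even in $\theta_1$, with the constant values $2v_0$ and $v_0>0$ on the respective discs.

At $\lambda v_0=4\pi k$ we have $K=e^{-i\lambda vS^3}$ everywhere, so Eq. (21) holds with $a=0$ and $\zeta=g=1$. Equation (5) gives $W_T=2kd_S$ for all $T$. If the law of $D$ does not depend on $\lambda$, Sec. IV C yields a critical point in each closed interval between consecutive such values, although $\deg\mathbf m=0$.

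## VI. More modulation frequencies

Let $d\ge4$ be even and put $d'=d/(d-1)$. For finite sums $F=\sum_tf_t\nabla_jU^t$ we have

$$\|F\|_d\le\Big(\sum_t|f_t|^{d'}\,\|\nabla_jU^t\|_d^{d'}\Big)^{1/d'}. \tag{22}$$

To see this, consider the map $(y_t)\mapsto\sum_te^{it\alpha}y_t$. It is a contraction from $\ell^1(L^\infty)$ to $L^\infty$, and from $\ell^2(L^2)$ to $L^2$, where the target norms include the average over $\alpha$. Complex interpolation [21] makes it a contraction from $\ell^{d'}(L^d)$ to $L^d$. For $y_t=f_t\nabla_jU^t$, property (P) shows that the norm is independent of $\alpha$. This gives Eq. (22).

Suppose $M(t)\le At^{1-\delta}$, and take the sawtooth coefficients $|f_t|=1/|t|$. The summands in Eq. (22) are then $O(|t|^{-1-\delta/(d-1)})$. Thus the series for $\nabla_jH$ converges in $L^d$, uniformly for fixed $A$ and $\delta$, and $H\in\mathcal B$. Equation (16) defines an integer $W$, and the proof of Eq. (17) is unchanged.

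We also need a continuity property. The functional $\Gamma[e^{-isH}]$ is an integral of traces of $H$ times $d$ factors

$$A_j(s)=-i\int_0^se^{irH}(\nabla_jH)e^{-irH}dr .$$

Let $H^{(i)}$ be uniformly bounded and self-adjoint, with $H^{(i)}\to H$ in $L^2$ and $\nabla_jH^{(i)}\to\nabla_jH$ in $L^d$. Then $e^{irH^{(i)}}\to e^{irH}$ boundedly in $L^2$. Multiplication by such a sequence converges strongly on each $L^p$ with $p<\infty$. Hölder's inequality gives

$$\Gamma[e^{-isH^{(i)}}]\to\Gamma[e^{-isH}].$$

Taking $H^{(i)}$ to be the Fejér means of the sawtooth shows that $W$ is Borel in $(\lambda,c)$. The counting in Sec. IV B used only this fact and Eq. (17), so Theorem 2 holds.

Finally, let the law of $D$ be fixed, and suppose $M(t)\le At^{1-\delta}$ throughout an open interval. The series for $H$ and $\nabla_jH$ converge uniformly in $L^2$ and $L^d$ respectively, and their terms are continuous in $\lambda$. The integer $W$ is then continuous, so the interval is a plateau. This proves Theorem 5. ∎

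For $d=4$ one may take Dirac matrices $\boldsymbol\gamma$, a map $\mathbf m$ from the four-torus to $S^4$, and

$$V=v\,\mathbf m\cdot\boldsymbol\gamma,\qquad Y=\tfrac12(1+\mathbf m\cdot\boldsymbol\gamma).$$

Then $|C|=|\deg\mathbf m|$. The four-dimensional quantum Hall effect was studied numerically with a kicked rotor in Ref. [22].

## VII. Conclusions

For typical kicks of nonzero Chern number, infinitely many Planck's quantum-driven transitions follow from index quantization and an exact shift law. Their number obeys a lower bound with the linear form and the constant predicted by field theory. The result holds for the quadratic rotor and for every spin, and the bound on the total jump height carries the factor $d_S$. It extends to three or any larger odd number of modulation frequencies.

The main open problems are to prove localization between the transitions, to determine $c_*$, and to separate the growth of $E_1$ from that of $E_2$.
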